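\documentclass{article}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{Theorem}{Theorem}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Result}[Theorem]{Result}
\newtheorem{Example}{Example}
\newtheorem{Construction}{Construction}
\newenvironment{Proof}{{\noindent\bf Proof.}}{\hfill$\Box$\par\smallbreak}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\gen}[1]{\langle #1\rangle}
\title{Veroneseans, caps and large dual arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
In \cite{KSS}, an $n$-dimensional dual arc spanning $PG(n(n+3)/2,q)$ is shown to be Veronesean if its deficiency is at most about $q/2$ and two further conditions hold. For every $q>2$, and without further conditions, we classify these dual arcs as soon as they have more than $3(q^n-1)/(q-1)$ members, or more than $4q+6$ members if $n=2$. They are Veronesean, come from a cap of $PG(n+1,q)$, or lie in the Mathieu dual hyperoval. The bound is optimal up to a factor $3$, and for $n=2$ we obtain the exact range of the extension theorem.
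\end{abstract}

A recurring question in finite geometry is how much of a classical configuration is needed to recognise it. The Veronesean dual arc consists of $q^n+\dots+q+1$ subspaces of $PG(n(n+3)/2,q)$. Its known characterisations allow at most about $q/2$ of them to be missing.

In this article we show that about $3q^{n-1}$ members suffice ($4q+7$ if $n=2$), once a second family of examples and one sporadic example are taken into account. As a consequence, we determine for all $q>2$ the dual hyperovals that span $PG(n(n+3)/2,q)$.

Section~\ref{s:def} contains the definitions and examples, and Section~\ref{s:known} recalls earlier work. Section~\ref{s:main} states the main theorem (Theorem~\ref{T:main}) and splits its proof into two cases, which are treated in Sections~\ref{s:four} and~\ref{s:two}.

\section{Definitions and constructions}\label{s:def}

Throughout, $n\ge2$ and $W$ is a vector space of dimension $\binom{n+2}{2}$ over $\mathbb{F}_q$, so that $PG(W)=PG(n(n+3)/2,q)$. The symbol $\dim$ and the dimension of a vector space refer to vector dimension. The words point, line, plane, solid and $n$-space have their projective meaning. We use the same letter for a nonzero vector and the point it spans, and we put
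$$\theta_r=\frac{q^r-1}{q-1},\qquad \theta=\theta_n .$$

\begin{Definition}
An \emph{$n$-dimensional dual arc} is a set $\F$ of $n$-spaces of $PG(W)$, called \emph{members}, such that two members have exactly one common point and three members have none. It is \emph{spanning} if its members span $W$. For members $X\ne Y$, the point $XY:=X\cap Y$ is the \emph{trace} of $Y$ on $X$.
\end{Definition}

The traces on a member are distinct, so $|\F|\le\theta_{n+1}+1$. In the case of equality, $\F$ is a \emph{dual hyperoval}. The \emph{deficiency} of $\F$ is $\delta=\theta_{n+1}-|\F|$.

\begin{Construction}\label{c:ver}
Let $\dim V=n+1$ and let $W=S^2V$ be the space of quadratic forms in a basis of $V$. The spaces $xV$, $x\in PG(V)$, form a dual arc of size $\theta_{n+1}$. For $q$ even, the \emph{nucleus} $\{v^2\mid v\in V\}$ extends it to a dual hyperoval. A dual arc is \emph{Veronesean} if it is projectively equivalent to a set of such spaces, the nucleus being allowed for $q$ even.
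\end{Construction}

\begin{Construction}[\cite{Yos}]\label{c:cap}
Let $\dim V=n+2$ and $W=\bigwedge^2V$. Let $\mathcal K$ be a cap of $PG(V)$, i.e.\ a set of points no three of which are collinear. The spaces $x\wedge V$, $x\in\mathcal K$, form a dual arc, which is spanning if $\mathcal K$ spans at least a hyperplane. No three of its members lie in a $2n$-space. A dual arc equivalent to one of these is \emph{of cap type}.
\end{Construction}

\begin{Example}[see \cite{DF,HP}]\label{e:mat}
The \emph{Mathieu dual hyperoval} consists of $22$ planes spanning $PG(5,4)$. Its collineation group induces $M_{22}$ on them, and in particular is transitive on them.
\end{Example}

The next two examples will show that our bounds have the right order.

\begin{Example}\label{e:small}
Let $n\ge3$, $q>2$ and $W=S^2V_0\oplus Z$, where $\dim V_0=n$ and $\dim Z=n+1$. For an injection $\tau:PG(V_0)\to PG(Z)$, the spaces $Z$ and $X_a=aV_0\oplus\tau(a)$ form a spanning dual arc of size $\theta+1$. Take four collinear points $a,b,c,d$, and choose $\tau$ so that the line $\gen{\tau(a),\tau(b)}$ contains $\tau(c)$ but not $\tau(d)$. Then $X_c\subset X_a+X_b$, while $\dim(X_d\cap(X_a+X_b))=n$.
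\end{Example}

\begin{Example}\label{e:tri}
Let $n=2$, $q\ge4$ and $V=\gen{x,y,z}$. Take the planes $uV$ of $S^2V$, where $u$ lies on a side of the triangle $x,y,z$ and is not a vertex, together with $T=\gen{xy,yz,zx}$. For $u\in\gen{y,z}$ we have $T\cap uV=\gen{xu}$, and similarly for the other sides. So this is a spanning dual arc of size $3q-2$. The plane $T$ lies in the hyperplane $yV+zV$, but meets $S^2\gen{y,z}$ only in a point.
\end{Example}

\section{Known results}\label{s:known}

An arc of $PG(2,q)$ has at most $q+2$ points, and at most $q+1$ if $q$ is odd. For $q>2$, a cap of $PG(3,q)$ has at most $q^2+1$ points, and this bound is attained \cite{Bose,Qvist}. Let $m_2(r,q)$ be the largest size of a cap of $PG(r,q)$. Counting in the planes through a secant, or in the solids through a plane with $q+2$ points of the cap if there is one, gives
\begin{equation}\label{eq:cap}
m_2(n+1,q)\le q^n+1\qquad(q>2).
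\end{equation}

Yoshiara \cite{Yos} proved that for $q>2$ a sufficiently large $n$-dimensional dual arc spans at most an $n(n+3)/2$-space. So we are dealing with the largest possible ambient space. The following theorem of Thas and Van Maldeghem generalises a theorem of Tallini for $n=2$ and $q$ odd.

\begin{Result}[\cite{TVM}]\label{r:TVM}
A spanning dual arc with $\delta=0$ is Veronesean if it satisfies the following conditions.
\begin{enumerate}[(A)]
\item Every proper subspace spanned by members is an $\bigl(\frac{i(2n-i+3)}2-1\bigr)$-space for some $i\in\{0,\dots,n\}$.
\item If $q$ is even, some $2n$-space contains three members.
\end{enumerate}
\end{Result}

The strongest extension theorem known to us is due to Klein, Schillewaert and Storme.

\begin{Result}[\cite{KSS}]\label{r:KSS}
A spanning dual arc satisfying (A) and (B) extends to a Veronesean dual arc of size $\theta_{n+1}$ if $0\le\delta\le(q-7)/2$ for $q$ odd, or $0\le\delta\le(q-8)/2$ for $q$ even.
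\end{Result}

It is also shown in \cite{KSS} that (A) may be omitted when $q\ge n$. The dual arcs with $\delta=0$ that violate (B) are known for $n=2$ by work of Del Fra \cite{DF}. For $n\ge3$ their classification is listed as open in \cite{KSS}. For $q=2$ there are dual hyperovals which arise from neither of our constructions \cite{BDF,Tan}, and we do not consider $q=2$. Over the complex numbers, the two constructions with $n=2$ appear in Morin's classification of irreducible families of pairwise incident planes; see \cite{OG}.

We do not use Results~\ref{r:TVM} and~\ref{r:KSS}, but we borrow several ideas. Lemma~\ref{l:chain} refines the argument with a chain of spans found in \cite{Yos,KSS}. The $2n$-spaces spanned by two members, and the planes and reguli inside them, are the main tools of \cite{TVM,KSS}. What we call circles goes back to the study of dual hyperovals with ``property (T)'' by Del Fra \cite{DF} and Huybrechts \cite{Huy}.

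\section{The main theorem}\label{s:main}

\begin{Theorem}\label{T:main}
Let $q>2$. Put $N_0=3\theta$ if $n\ge3$, and $N_0=\min\{4q+6,\,q^2+1\}$ if $n=2$. Let $\F$ be a spanning $n$-dimensional dual arc of $PG(n(n+3)/2,q)$ with more than $N_0$ members. Then one of the following holds.
\begin{enumerate}[(1)]
\item $\F$ is Veronesean.
\item $\F$ is of cap type.
\item $(n,q)=(2,4)$ and $\F$ is equivalent to a subset of the Mathieu dual hyperoval.
\end{enumerate}
If some $2n$-space contains three members, then (1) holds.
\end{Theorem}

\begin{Corollary}\label{c:ext}
Let $q>2$ and let $\F$ be a spanning dual arc of deficiency $\delta\ge0$. In each of the following cases $\F$ is Veronesean, and so extends to a dual arc of size $\theta_{n+1}$, and to a dual hyperoval if $q$ is even.
\begin{enumerate}[(a)]
\item $n=2$, $q\ne4$ and $\delta\le q-1$.
\item $n\ge3$, $q\ge4$ and $\delta\le\theta-2=q^{n-1}+\dots+q-1$.
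\item Some $2n$-space contains three members, and $\delta\le(q-3)\theta$ if $n\ge3$, or $\delta\le q^2-3q-6$ if $n=2$.
\end{enumerate}
\end{Corollary}

\begin{Corollary}\label{c:dho}
For $q>2$, every spanning dual arc with $\delta\le0$ is Veronesean or lies in the Mathieu dual hyperoval. In particular, the only spanning dual hyperovals are the Veronesean ones and the Mathieu one.
\end{Corollary}

\noindent{\bf Remark.} A Veronesean dual arc with no three members in a $2n$-space has at most $m_2(n,q)+1$ members. Hence a cap of $PG(3,q)$ of size $q^2+1$ gives a non-Veronesean dual arc with $\delta=q$, and the bound in (a) is exact.

By Lemmas~\ref{l:reg} and~\ref{l:quad} below, Examples~\ref{e:small} and~\ref{e:tri} lie in no dual arc of size greater than $N_0$. They also have three members in a $2n$-space. So $N_0$ cannot be lowered to $\theta$ for $n\ge3$, or to $3q-3$ for $n=2$ and $q\ge4$. In particular, for $n\ge3$ statement (c) fails at $\delta=(q-1)\theta$, so its bound is asymptotically optimal as $q\to\infty$.

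For $n\ge3$, the largest size $M$ of a non-Veronesean spanning dual arc therefore satisfies
$$\max\{m_2(n+1,q),\,\theta+1\}\le M\le\max\{m_2(n+1,q),\,3\theta\}.$$
We have not determined the best constant between $1$ and $3$. For $q=3$ and $n\ge3$, the theorem only covers $\delta\le0$.

\medskip
From now on $\F$ satisfies the hypotheses of Theorem~\ref{T:main}, and $N=|\F|$. Thus $N>3\theta$, except that we only know $N\ge11$ if $(n,q)=(2,3)$. A subspace of dimension $r$ of a member contains at most $\theta_r$ traces. Two hyperplanes of a member together contain at most $2\theta-\theta_{n-1}$ traces. A proper subspace of $W$ contains at most $\theta$ members, as we see from their traces on a member outside it.

The first two lemmas take the place of condition (A).

\begin{Lemma}\label{l:chain}
Let $n\ge3$, $1\le r\le n$ and $e\in\{1,2\}$. Let $U\subset W$ have codimension at least $\binom{n+2-r}{2}+e$. Then at most $g_e+\sum_{i=r}^{n-1}\theta_i$ members $T$ satisfy $\dim(T\cap U)\ge r$, where $g_1=2\theta-\theta_{n-1}$ and $g_2=3\theta/2$.
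\end{Lemma}
\begin{Proof}
Note that $\theta\le g_2\le g_1$. We use downward induction on $r$.

Let $r=n$ and let $\mathcal M$ be the set of members in question. Those not in $U$ map onto points of $W/U$, and this divides them into $c$ classes. A member $T$ of one class meets all members of $\mathcal M$ outside its class in points of $T\cap U$. If $c\ge3$, the smallest class gives $\frac23|\mathcal M|\le\theta$. If $c$ is less than the codimension of $U$, then $\mathcal M$ lies in a proper subspace and $|\mathcal M|\le\theta$. Otherwise $c=2$ and $e=1$, and every member of $\mathcal M$ lies in one of two hyperplanes of $W$. Since $N>2\theta$, some member lies in neither, and the traces on it give $|\mathcal M|\le g_1$.

Let $r<n$. If no member meets $U$ in dimension exactly $r$, apply the case $r+1$ to $U$. Otherwise let $\dim(Y\cap U)=r$. Then $U+Y$ has codimension at least $\binom{n+1-r}2+e$. If $\dim(T\cap U)\ge r$, then $\dim(T\cap(U+Y))\ge r+1$, except possibly for the at most $\theta_r$ members $T$ with $TY\subset U$. Apply the case $r+1$ to $U+Y$.
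\end{Proof}

\begin{Lemma}\label{l:reg}
Let $U=X_1+\dots+X_j$ for distinct members $X_i$, where $j=2$, or $j=3$ and $X_3\not\subset X_1+X_2$. Then $\dim U=2n+1$ or $3n$ respectively, and $\dim(Z\cap U)\le j$ for every member $Z\not\subset U$. In particular, a member $Z\not\subset X+Y$ meets $X+Y$ in the line $\gen{ZX,ZY}$.
\end{Lemma}
\begin{Proof}
We treat $j=2$ first, which gives the value of $\dim U$ for $j=3$. In both cases $U$ has codimension $\binom{n+2-j}2$. If $j=2$, all members meet $U$ in dimension at least $j$. If $j=3$, there are at most $\theta_2$ exceptions, namely members with trace in $X_3\cap(X_1+X_2)$.

Suppose that $j<s=\dim(Z\cap U)\le n$; then $n\ge3$. The space $U+Z$ has codimension $\binom{n+1-j}2+s-j$. With at most $\theta_s$ further exceptions, the members meet it in dimension at least $j+1$. Lemma~\ref{l:chain} with $e=\min\{2,s-j\}$ gives
$$N\le\theta_s+g_e+\Sigma ,$$
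where $\Sigma$ is $\sum_{i=j+1}^{n-1}\theta_i$, increased by $\theta_2$ if $j=3$. We have $\Sigma<\theta/(q-1)\le\theta/2$. If $s\ge j+2$, then $N<\theta+\frac32\theta+\frac12\theta$. If $s=j+1<n$, then $N\le2\theta+\Sigma$. If $s=j+1=n$, then $\Sigma\le\theta_{n-1}$ and $N\le3\theta$. Each case contradicts $N>3\theta$.
\end{Proof}

\begin{Definition}
A \emph{block} is the set of all members contained in the span of two members. For distinct members $X,Y,Z$, the set of members that meet the plane $\pi=\gen{XY,YZ,ZX}$ in a line is the \emph{circle} through $X,Y,Z$, and $\pi$ is its \emph{plane}.
\end{Definition}

Two members lie in exactly one block. By Lemma~\ref{l:reg}, a block has at most $q+1$ members. The members of a circle cut out distinct lines of its plane, no three of them concurrent. So three members lie in exactly one circle, and a circle has at most $q+2$ members, and at most $q+1$ if $q$ is odd. The plane of a circle lies in the span of any two of its members.

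\begin{Lemma}\label{l:col}
If the members of a set $\cS\not\ni X$ have collinear traces on $X$, then $\cS$ lies in a block or $\cS\cup\{X\}$ lies in a circle.
\end{Lemma}
\begin{Proof}
Let $Y,Z,T\in\cS$ not lie in a block. Then $TX\subset\gen{XY,XZ}\subset Y+Z$, so $TX$ lies on $\gen{TY,TZ}$ by Lemma~\ref{l:reg}. The lines $\gen{XY,XZ}$ and $\gen{TY,TZ}$ therefore span a plane, which meets each of $X,Y,Z,T$ in a line. A further member of $\cS$ cannot lie both in $Y+Z$ and in $Y+T$. By the same argument it lies in the circle through $X,Y,Z$ or in that through $X,Y,T$, and these coincide.
\end{Proof}

\begin{Lemma}\label{l:dich}
Either some block has at least four members, or $q\ge4$ and all blocks have two members.
\end{Lemma}
\begin{Proof}
Assume that all blocks have at most three members, and let $X\neq Y$ be members. Call a line of $X$ through $XY$ \emph{heavy} if it contains three more traces. There are $\theta$ lines of $X$ through $XY$, and $N-2>2\theta$, so a heavy line exists. By Lemma~\ref{l:col}, every heavy line gives a circle through $X$ and $Y$ with at least five members. Hence $q\ge4$.

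Suppose that $\{X,Y,Z\}$ is a block. Such a circle contains two members $T,T'$ outside this block. They meet $X+Y$ in lines of the plane of the circle. So $ZT$ and $ZT'$ lie in that plane, and $Z$ belongs to the circle. Thus $\gen{XY,XZ}$ is the only heavy line, and $N\le2+2(\theta-1)+q\le3\theta$, a contradiction.
\end{Proof}

\section{The case of a block with four members}\label{s:four}

In this section we assume that some block has at least four members, and we prove that $\F$ is Veronesean. The first goal is to show that four members of a block look as they do in Construction~\ref{c:ver}. For $n=2$ this needs a preliminary step.

\begin{Lemma}\label{l:n2block}
If $n=2$ and $N>4q+6$, then every block lies in a circle.
\end{Lemma}
\begin{Proof}
Let $\B$ be a largest block lying in no circle, let $k=|\B|\ge4$, and let $H$ be its span. For $T\notin\B$ put $\ell_T=T\cap H$. These lines are pairwise skew, since a plane containing two of them would meet all members of $\B$ in lines.

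There is an $X\in\B$ on which the traces of $\B\setminus\{X\}$ are not collinear. Indeed, if they were collinear on two members, the two lines would span a plane meeting all members of $\B$ in lines.

Fix two more members $Y,Z\in\B$. By Lemma~\ref{l:col} and the skewness of the $\ell_T$, the members outside $\B$ with traces on a given line of $Y$ through $YX$ lie in one block with $X$. If this line is $\gen{YX,YZ}$, then $\ell_T$ lies in the plane of the circle through $X,Y,Z$, so there is at most one such $T$. Hence at most $q$ blocks through $X$ cover all but at most one of the members outside $\B$.

Let $\B'\ne\B$ be a block through $X$ with at least four members, and let $H'$ be its span. In the solid $H\cap H'$, the skew lines $\ell_T$ ($T\in\B'\setminus\{X\}$) meet all the lines $S\cap H'$ ($S\in\B\setminus\{X\}$). So these two sets of lines lie in opposite reguli of a hyperbolic quadric. The plane $X$ meets the quadric in a conic which contains the traces of $\B$ and of $\B'$. If the conic were reducible, one of its lines would meet every $S\cap H'$, necessarily in $SX$, contrary to the choice of $X$. So the conic is irreducible. Consequently $\B'$ lies in no circle, and $|\B'|\le k$.

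If $k\le5$, we obtain $N\le5+1+4q$. If $k\ge6$, the traces of $\B$ determine the conic. Then $\B$ and all blocks $\B'$ as above together contain at most $q+2$ members, and $N\le(q+2)+1+2q$. Both bounds are too small.
\end{Proof}

\begin{Lemma}\label{l:quad}
Let $X_1,\dots,X_4$ be distinct members of a block with span $H$. There are a vector space $V$ of dimension $n+1$, a line $L=\gen{x,y}$ of $V$, a scalar $\lambda\ne0,1$ and an identification of $H$ with $xV+yV\subset S^2V$ such that
$$X_1=xV,\quad X_2=yV,\quad X_3=(x+y)V,\quad X_4=(x+\lambda y)V .$$
In particular, the four members lie in a circle, whose plane is $S^2L$.
\end{Lemma}
\begin{Proof}
The space $R=\{(u,v)\in X_1\times X_2\mid u+v\in X_3\}$ has dimension $n+2$, and $\dim H/X_4=n$. Define $\rho,\sigma:R\to H/X_4$ by $\rho(u,v)=u+X_4$ and $\sigma(u,v)=v+X_4$. For $\lambda\ne0,1$ put $R_\lambda=\ker(\rho+\lambda\sigma)$ and $d_\lambda=\dim R_\lambda\ge2$. No point lies on three members, so $R_\lambda$ projects injectively to $X_1$ and to $X_2$. We claim that $d_\lambda=n+1$ for some $\lambda$.

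The map $\rho$ is onto. Let $r_1=(u,0)$, where $u$ spans $X_1X_3$; then $\rho r_1\ne0$ and $\sigma r_1=0$. Choose $r_2,\dots,r_n\in R$ such that the $\rho r_i$ form a basis. The determinant of the vectors $(\rho+\lambda\sigma)r_i$ is a nonzero polynomial in $\lambda$ of degree at most $n-1$. It vanishes to order at least $d_\lambda-2$ at $\lambda$. Hence $\sum(d_\lambda-2)\le n-1$.

A member $T\not\subset H$ meets $H$ in a line through its four traces on the $X_i$. So it gives a point $(u,v)$ of some $R_\lambda$ with $u\in TX_1$, and different members give different points. If all $d_\lambda\le n$, then $\sum\theta_{d_\lambda-2}\le2\theta_{n-2}$, and therefore
$$N\le q+1+\sum_\lambda\bigl(\theta_2+q^2\theta_{d_\lambda-2}\bigr)\le q^2-1+2q^2\theta_{n-2}.$$
For $n\ge3$ this is less than $3\theta$, which is impossible. For $n=2$ it gives $N<q^2$, so $N>4q+6$, and by Lemma~\ref{l:n2block} the block lies in a circle, say with plane $\pi$. Every $R_\lambda$ then meets $\pi\times\pi$ in dimension at least $4-2=2$. A member with trace on $X_1$ outside $\pi$ gives a further point of some $R_\lambda$, so $d_\lambda=3$. This proves the claim.

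Thus $R_\lambda$ is the graph of an isomorphism $\alpha:X_1\to X_2$. A vector in the kernel of $1+\alpha$ or $1+\lambda\alpha$ would lie on three members. So $X_3=(1+\alpha)X_1$ and $X_4=(1+\lambda\alpha)X_1$. Let $y$ span $X_1X_2$ and put $x=\alpha^{-1}y$. The vectors $x,y$ are independent, as otherwise $y\in X_3$. Take for $V$ a copy of $X_1$. Then $xu+yv\mapsto u+\alpha v$ is well defined and is the required identification.
\end{Proof}

\begin{Lemma}\label{l:trans}
For any identification as in Lemma~\ref{l:quad}, the whole block lies in the circle $\C$ with plane $S^2L$. Every member $T\notin\C$ meets $H$ in a line $tL$ with $t\notin L$.
\end{Lemma}
\begin{Proof}
The first statement follows by varying $X_4$ in Lemma~\ref{l:quad}. For $T\notin\C$ write $T\cap H=\gen{xu,yv}$ with $xu+yv\in X_3$ and $xu+\mu yv\in X_4$. Unique factorisation gives scalars $c,c'$ with
$$u-v=c(x+y),\qquad\lambda u-\mu v=c'(x+\lambda y).$$
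If $u\in L$, then $v\in L$ and $T\in\C$. So $u\notin L$, and reduction modulo $L$ gives $\mu=\lambda$. Then $c=0$ because $\lambda\neq1$, and $T\cap H=uL$.
\end{Proof}

Suppose that $W$ is identified with $S^2V$. We call $x\in PG(V)$ a \emph{centre} if $xV\in\F$ and there are lines $M_1,\dots,M_n$ through $x$ that span $V$, each containing four points $s$ with $sV\in\F$.

\begin{Lemma}\label{l:centre}
There is an identification of $W$ with $S^2V$ that has a centre.
\end{Lemma}
\begin{Proof}
We keep the notation of Lemmas~\ref{l:quad} and~\ref{l:trans}. Put $X=xV$ and $\phi_0(v)=xv$. The \emph{label} of a member $T\ne X$ is the point $t$ with $TX=\gen{xt}$. It lies on $L$ exactly when $T\in\C$. Call a line $M\ne L$ through $x$ \emph{rich} if it contains three labels other than $x$. If $L$ and the rich lines lay in a hyperplane, we would have
$$N\le|\C|+2(\theta-1)+(q-2)(\theta_{n-1}-1).$$
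The right-hand side is at most $2\theta+(q-2)\theta_{n-1}+2$, and at most $10$ if $(n,q)=(2,3)$. So it is at most $N_0$. Hence there are rich lines $M_2,\dots,M_n$ which together with $M_1=L$ span $V$.

For $i\ge2$, let $Z_i,Z_i',Z_i''$ be members with labels on $M_i\setminus\{x\}$, and let $z_i,z_i'$ be the first two labels. The space $X+Z_i$ contains the line $z_i'L$ of $Z_i'$. It also contains the point $Z_iZ_i'$, which is not on that line because $z_iL\cap z_i'L=0$. By Lemma~\ref{l:reg}, $Z_i'\subset X+Z_i$, and likewise $Z_i''\subset X+Z_i$.

Apply Lemmas~\ref{l:quad} and~\ref{l:trans} to $X,Z_i,Z_i',Z_i''$. We obtain an isomorphism $\phi_i:V\to Z_i$ with $Z_i'=(\phi_0+\phi_i)V$ and $Z_i''=(\phi_0+\lambda_i\phi_i)V$, such that
\begin{equation}\label{eq:phi}
\phi_i(t)\in T\quad\text{for every member $T$ with label $t\notin M_i$.}
\end{equation}
So $\phi_i(t)$ is proportional to $z_it$ at the three points $t=y,\,x+y,\,x+\lambda y$ of $L$. After scaling $z_i$, we have $\phi_i(v)=z_iv$ on $L$. In particular $\phi_i(x)=\phi_0(z_i)$, and $Z_i'$ has label $x+z_i$. The same statements hold for $i=1$ with $z_1=y$, $\phi_1(v)=yv$ and $(Z_1,Z_1',Z_1'')=(X_2,X_3,X_4)$.

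Let $i,j\ge1$ be distinct. By \eqref{eq:phi}, both $\phi_i(z_j)$ and $\phi_j(z_i)$ span $Z_iZ_j$, which is not in $X$. Again by \eqref{eq:phi}, the point $Z_i'Z_j'$ is spanned by
$$(\phi_0+\phi_i)(x+z_j)=\phi_0(x+z_i+z_j)+\phi_i(z_j),$$
and by the same expression with $i$ and $j$ interchanged. Hence $\phi_i(z_j)=\phi_j(z_i)$. With $z_0=x$, there is thus a linear map $\Phi:S^2V\to W$ with $\Phi(z_iv)=\phi_i(v)$ for $0\le i\le n$. It maps spaces $sV$ with $s\in M_i$ onto $X,Z_i,Z_i',Z_i''$. It remains to show that its image $U$ is $W$.

For $n=2$ this is clear, since $U$ contains $H$ and $Z_2\not\subset H$. Let $n\ge3$. At least $N-nq-2>1+\theta+\theta_{n-1}$ members $T$ have a label $t$ on none of the $M_i$, and for these $\Phi(tV)\subset T$. If $U\ne W$, one of them, say $T$, is not in $U$. The kernel of $v\mapsto\Phi(tv)$ is skew to $L$, so it contains at most $\theta_{n-1}$ labels. Each of the other members $T'\neq T$ under consideration has its trace $\Phi(tt')$ in $T\cap U$. So there are at most $\theta$ of them, a contradiction.
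\end{Proof}

We fix such an identification.

\begin{Lemma}\label{l:clos}
Let $y$ be a centre. Every member $T\ne yV$ whose trace on $yV$ is not $\gen{y^2}$ has the form $tV$.
\end{Lemma}
\begin{Proof}
Let $M_1,\dots,M_n$ be the lines belonging to $y$. Define labels by the traces on $yV$, and let $t\ne y$ be the label of $T$. By Lemma~\ref{l:trans}, $tM_j\subset T$ whenever $t\notin M_j$. So $T=tV$ if $t$ lies on no $M_j$.

Let $t\in M_i$ and suppose that $T\ne tV$. Then $T\cap tV=tV'$, where $V'=\sum_{j\ne i}M_j$. The image of $T$ in $S^2V/tV=S^2(V/t)$ is therefore a point. Consider a member $sV$ with $s\notin V'$; necessarily $s\ne t$. Its trace $sv$ on $T$ is not in $tV$, since otherwise $st\in T$. So $s$, taken modulo $t$, is a factor of one fixed quadratic form. Hence all such $s$ lie on two lines through $t$, one of which is $M_i$.

By the first paragraph, all labels now lie in $V'$ or on these two lines. Thus $N\le1+\theta+q+(q-1)\le N_0$, a contradiction.
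\end{Proof}

\begin{Lemma}\label{l:ver}
The dual arc $\F$ is Veronesean.
\end{Lemma}
\begin{Proof}
By Lemma~\ref{l:clos}, at most one member $T_0$ is not of the form $sV$. Suppose that $T_0$ exists, and let $\cS=\{s\mid sV\in\F\}$. If $x$ is a centre, then $x^2\in T_0$. By Lemma~\ref{l:trans}, $T_0$ is a fifth member of the circle with plane $S^2M_1$, so $q\ge4$.

Every $y\in\cS$ is a centre. Otherwise the lines through $y$ with four points of $\cS$ lie in a hyperplane, and $N\le2+2\theta+(q-2)\theta_{n-1}\le N_0$. So $y^2\in T_0$ for all $y\in\cS$. For $q$ odd this gives $S^2M_1\subset T_0$, and then $T_0$ shares a line with $xV$. Hence $q$ is even, and $T_0$ is the nucleus because $\cS$ spans $V$.
\end{Proof}

\section{The case of blocks with two members}\label{s:two}

We now assume that all blocks have two members, so $q\ge4$ and $N>3\theta$. Any three members span a space of dimension $3n$. By Lemma~\ref{l:col}, three members have collinear traces on a fourth if and only if the four lie in a circle.

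Call a pair of members $X,Y$ \emph{linear} if some isomorphism $X/XY\to Y/XY$ maps the image of $XT$ to the image of $YT$ for every other member $T$. In Construction~\ref{c:cap} all pairs are linear. We prove that the same holds for $\F$ unless $(n,q)=(2,4)$, and then we recover the cap.

\begin{Lemma}\label{l:skew}
A member $T$ outside a circle is skew to the plane $\pi$ of the circle.
\end{Lemma}
\begin{Proof}
Let $0\ne w\in T\cap\pi$, and take members $X,Y$ of the circle that do not contain $w$. By Lemma~\ref{l:reg}, $w=u+v$ with nonzero $u\in TX$ and $v\in TY$. Also $w=u'+v'$ with $u'\in X\cap\pi$ and $v'\in Y\cap\pi$. Then $u-u'=v'-v\in XY\subset\pi$. So $T$ meets $\pi$ in the line $\gen{u,v}$, a contradiction.
\end{Proof}

\begin{Lemma}\label{l:circ}
Let $n\ge3$, and let $X_1,\dots,X_4$ be distinct members of a circle $\C$ with plane $\pi$. Denote images in $W/\pi$ by bars. Then some isomorphism $\overline{X_1}\to\overline{X_2}$ maps $\overline{X_1T}$ to $\overline{X_2T}$ for all $T\notin\C$.
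\end{Lemma}
\begin{Proof}
Put $U=X_1+X_2+X_3$.

(1) We show that $X_4\subset U$; the same then holds for all members of $\C$. Suppose not, and let $\ell=X_4\cap\pi$. Let $\Gamma\not\subset U$ be a plane of $X_4$ through $\ell$, and let $S\ne T$ be members with traces in $\Gamma\setminus\ell$. The four points $TX_i$ are independent, since the first three are independent and lie in $U$, while $TX_4\not\subset U$. Moreover $TX_4\subset\pi+S$.

The member $T$ lies in at most one of the spaces $X_i+X_j+S$, $1\le i<j\le3$. Indeed, if it lay in $X_1+X_2+S$ and in $X_1+X_3+S$, both would equal $X_1+S+T$, and hence $U$. So, after renumbering, $T\not\subset X_i+X_3+S$ for $i=1,2$. Lemma~\ref{l:reg} gives
$$TS\subset T\cap(X_i+X_3+S)=\gen{TX_i,TX_3,TX_4}\qquad(i=1,2).$$
Thus $TS$ lies on $\gen{TX_3,TX_4}$, and $S,T,X_3,X_4$ lie in a circle. So the line $\gen{X_4S,X_4T}$ passes through $X_4X_3$.

The traces in the affine plane $\Gamma\setminus\ell$ therefore determine at most three directions. If three of them form a triangle, then any further one lies on no side, and is joined to each vertex by the parallel to the opposite side; so it is unique. Hence there are at most $\max\{q,4\}=q$ traces in $\Gamma\setminus\ell$. As $\dim(X_4\cap U)\le3$, we get $N\le1+\theta_3+q\theta_{n-1}\le2\theta$, a contradiction.

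(2) Any three of the spaces $\overline{X_i}$ are independent. By (1), the space of all $(u_1,\dots,u_4)\in\prod\overline{X_i}$ with sum zero projects isomorphically onto each factor. This defines isomorphisms $\beta_i:\overline{X_1}\to\overline{X_i}$. If $T\notin\C$ and the four points $TX_i$ are dependent, then Lemma~\ref{l:skew} shows that $\beta_i(\overline{X_1T})=\overline{X_iT}$. By Lemma~\ref{l:reg}, this applies to all $T\not\subset U$.

(3) It remains to exclude a member $T\subset U$ outside $\C$ for which the four points $TX_i$ are independent. Let $S\not\subset U$ be a member. Then $T\not\subset X_i+X_j+S$, because otherwise this space would equal $X_i+X_j+T=U$. Choose three of the points $TX_i$ that are independent together with $TS$. For two such indices, $T\cap(X_i+X_j+S)=\gen{TX_i,TX_j,TS}$. Intersecting these three planes gives $T\cap(\pi+S)=TS$.

Let $S'\not\subset U$ be a member with $\overline{X_1S'}=\overline{X_1S}$. By (2), the plane $S'\cap U=\gen{S'X_1,S'X_2,S'X_3}$ lies in $\pi+S$. So $TS'=TS$, i.e.\ $S'=S$. Thus at most $\theta_{n-1}$ members lie outside $U$. Since $U\ne W$, we get $N\le\theta+\theta_{n-1}$, a contradiction.
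\end{Proof}

We shall use two facts from linear algebra.
\begin{itemize}
\item[(R)] Let $\beta$ be an automorphism of a quotient of a member $X$. If the images of all but at most $\theta$ traces are zero or eigenvectors of $\beta$, then $\beta$ is scalar. For otherwise the eigenvectors lie in two hyperplanes, and $N-1\le3\theta-\theta_{n-1}$.
\item[(G)] Let $p_1\ne p_2$ be points of a vector space $F$. Two linear maps $\alpha_i:E\to F/p_i$ that agree modulo $p_1+p_2$ are induced by one linear map $\alpha:E\to F$. If both $\alpha_i$ send a point $P$ to the image of a point $P'\not\subset p_1+p_2$, then $\alpha(P)=P'$.
\end{itemize}

\begin{Lemma}\label{l:lin3}
If $n\ge3$, then every pair $X,Y$ is linear.
\end{Lemma}
\begin{Proof}
Put $E=X/XY$ and $F=Y/XY$. Every circle through $X$ and $Y$ gives a point $c$ of $E$ and a point $c'$ of $F$, and each of these points determines the circle. The points $c$ of the circles with at least four members are not collinear, since otherwise $N-2\le\theta+(q-1)(q+1)<2\theta$. Take three non-collinear ones, $c_1,c_2,c_3$. Lemma~\ref{l:circ} gives isomorphisms $\alpha_i:E/c_i\to F/c_i'$ which map $c$ to $c'$ for all $c\ne c_i$.

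By (R), after scaling, $\alpha_1$ and $\alpha_2$ induce the same map on $E/(c_1+c_2)$. By (G), they lift to an isomorphism $\alpha:E\to F$ with $\alpha(c)=c'$ for all $c\not\subset c_1+c_2$. In particular $\alpha(c_3)=c_3'$. The map induced by $\alpha$ on $E/c_3$ agrees projectively with $\alpha_3$ on all but at most $\theta_3$ traces. By (R) it is a multiple of $\alpha_3$.

Finally let $c\subset c_1+c_2$. Then $\alpha(c)$ and $c'$ lie on $c_1'+c_2'$ and agree modulo $c_3'$, which is not on this line. So $\alpha(c)=c'$.
\end{Proof}

For $n=2$ we use coordinates. Let $\C=\{X_1,\dots,X_k\}$ be a circle with plane $\pi$ and $k\ge6$, and fix $T_0\notin\C$. By Lemma~\ref{l:skew}, $W=\pi\oplus T_0$. Write $X_i=\ker f_i\oplus\gen{t_i}$ with $f_i\in\pi^*$ and $t_i\in T_0$. The $f_i$ form an arc, and so do the $t_i$. Choose bases so that, as column vectors, $f_i=t_i=e_i$ for $i\le3$ and $f_4=t_4=(1,1,1)^\top$. For $i\ge5$, each of $f_i$ and $t_i$ then has three distinct nonzero coordinates.

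The members outside $\C$ are graphs of linear maps $\phi:T_0\to\pi$. These form a set $\cS\ni0$ of $3\times3$ matrices with the following properties.
\begin{enumerate}[(i)]
\item $f_i^\top\phi t_i=0$ for all $i$. In particular, $\phi$ has zero diagonal.
\item For fixed $\phi\in\cS$, the kernels of $\phi-\phi'$ ($\phi'\in\cS\setminus\{\phi\}$) are points, distinct from each other and from the $t_i$. In particular, no three elements of $\cS$ lie on an affine line.
\item For distinct $i,j\le3$, we have $\phi_{ij}=\phi'_{ij}$ if and only if $\phi_{ji}=\phi'_{ji}$.
\end{enumerate}
Here (i) and (ii) follow from the definition of a dual arc. For (iii), note that the graph of $\phi$ has trace $t_i+\phi t_i$ on $X_i$. So each of the two equations says that the two graphs lie in a circle with $X_i$ and $X_j$.

\begin{Lemma}\label{l:lin2}
If $n=2$ and $q\ge5$, then every pair is linear.
\end{Lemma}
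\begin{Proof}
Here $N-2>4(q+1)$, so the given pair $X_1,X_2$ lies in a circle $\C$ with $k\ge7$. We use the coordinates above and put $D=\gen{\cS}$. Suppose that the linear forms $\phi_{12}$ and $\phi_{21}$ are dependent on $D$. By (iii), $\phi_{12}=c\,\phi_{21}$ on $\cS$ for some $c\ne0$. Then $t_1\mapsto t_2$, $e_2\mapsto ce_1$ (with $e_1,e_2\in\pi$) defines the required map $X_1/X_1X_2\to X_2/X_1X_2$.

Suppose that they are independent. We have $|\cS|=N-k>2q+2$, so three elements of $\cS$ have the same $\phi_{21}$, and hence the same $\phi_{12}$. They are not on a line, so $\dim D\ge4$.

The off-diagonal parts of the matrices $f_it_i^\top$, $4\le i\le7$, are pairwise non-proportional. By (i) they annihilate $D$ inside the space of dimension $6$ of matrices with zero diagonal. So they span a pencil, and $\dim D=4$. The pencil is spanned by the off-diagonal parts of the all-one matrix and of $A=f_5t_5^\top$. The cubic form $m_{12}m_{23}m_{31}-m_{21}m_{32}m_{13}$ vanishes at four points of the pencil, hence identically on it. This gives the polynomial identity
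$$(\xi+A_{12})(\xi+A_{23})(\xi+A_{31})=(\xi+A_{21})(\xi+A_{32})(\xi+A_{13}).$$
Two entries of $A$ in the same row or column are different. So $A$ is symmetric, and $f_5$ is proportional to $t_5$.

Therefore the alternating matrices form a hyperplane of $D$. On $D$ we can write $t^\top\phi t=h(\phi)Q(t)$, with a nonzero linear form $h$ and a nonzero quadratic form $Q$. As $Q$ vanishes on the arc $t_1,\dots,t_5$, it defines an irreducible conic. If $h(\phi)\ne h(\phi')$, then the kernel of $\phi-\phi'$ lies on this conic. By (ii), for each $\phi\in\cS$ there are at most $q+1$ such $\phi'\in\cS$. Since $h$ is not constant on $\cS$, we obtain $|\cS|\le2q+2$, a contradiction.
\end{Proof}

\begin{Lemma}\label{l:cap}
If $(n,q)\ne(2,4)$, then $\F$ is of cap type.
\end{Lemma}
\begin{Proof}
All pairs are linear. Fix a pair $X,Y$ with its isomorphism $\alpha$. Let $V$ be the space of all $(u,v)\in X\times Y$ such that $\alpha(u+XY)=v+XY$. Then $\dim V=n+2$. The projections $\phi_X:V\to X$ and $\phi_Y:V\to Y$ have points $x$ and $y$ as kernels, and $\phi_X(y)=\phi_Y(x)=XY$.

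Every other member $T$ has a unique \emph{label} $t\in PG(V)\setminus\gen{x,y}$ with $\phi_X(t)=XT$ and $\phi_Y(t)=YT$. We give $X$ and $Y$ the labels $x$ and $y$. For $Z\ne X,Y$ with label $z$, the circle through $X,Y,Z$ consists of the members with label in $\gen{x,y,z}$.

The linear pairs $X,Z$ and $Y,Z$ give surjections $V\to Z/ZX$ and $V\to Z/ZY$, with kernels $\gen{x,z}$ and $\gen{y,z}$. Both send the label of a member $T$ to the image of $ZT$. By (R) and (G), after scaling they lift to a surjection $\phi_Z:V\to Z$ with kernel $z$ such that
\begin{equation}\label{eq:phiZ}
\phi_Z(t)=ZT\quad\text{if $T\in\{X,Y\}$ or $t\notin\gen{x,y,z}$.}
\end{equation}

Choose members $Z_0=X,Z_1=Y,Z_2,\dots,Z_{n+1}$ whose labels $z_i$ form a basis of $V$, and put $\phi_i=\phi_{Z_i}$. For $i\neq j$, the vector $\phi_i(z_j)$ spans $Z_iZ_j$. Call $T$ \emph{generic} if its label lies in none of the planes $\gen{x,y,z_l}$, $l\ge2$. For such a member, \eqref{eq:phiZ} gives $\phi_T(z_i)=a_i\phi_i(t)$ with $a_i\ne0$ for all $i$. In particular $T\subset\sum Z_i$. There are at least $N-nq-2>\theta$ generic members, so $\sum Z_i=W$. Hence the $\binom{n+2}2$ vectors $\phi_i(z_j)$, $i<j$, form a basis of $W$.

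Write $\phi_j(z_i)=-c_{ij}\phi_i(z_j)$ for $i<j$, and scale the $\phi_j$ so that $c_{0j}=1$. For generic $T$ with $t=\sum\tau_iz_i$ we have
$$0=\phi_T(t)=\sum_{i<j}\tau_i\tau_j(a_i-c_{ij}a_j)\,\phi_i(z_j).$$
If $1\le i<j$ and $\tau_0\tau_i\tau_j\ne0$, it follows that $a_i=a_0=a_j$ and $c_{ij}=1$.

Such a generic member exists for all $i,j$. The traces on $X$ show that at most $1+2\theta-\theta_{n-1}$ members have $\tau_i\tau_j=0$. The traces on $Y$ show that at most $1+\theta$ members have $\tau_0=0$. A non-generic member with $\tau_i\tau_j\ne0$ lies in the circle through $X,Y,Z_j$ and differs from these three, which leaves at most $q-1$ possibilities. The total $3\theta-\theta_{n-1}+q+1$ is at most $N_0$.

So there is an isomorphism $\bigwedge^2V\to W$ with $z_i\wedge v\mapsto\phi_i(v)$, and we identify the two spaces. Then $X=x\wedge V$ and $Y=y\wedge V$. By \eqref{eq:phiZ}, any other member $T$ contains $z_i\wedge t$ for all $i$, except possibly for one index $l$, and in that case $\tau_l\ne0$. These vectors span $t\wedge V$, so $T=t\wedge V$. The labels form a cap, because three collinear labels would give three members through one point.
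\end{Proof}

\begin{Lemma}\label{l:mat}
If $(n,q)=(2,4)$, then $\F$ is of cap type or is equivalent to a subset of the Mathieu dual hyperoval.
\end{Lemma}
\begin{Proof}
Since $N-2>3\cdot5$, there is a circle with six members, and we use the coordinates above. Let $\mathbb F_4=\{0,1,\omega,\omega^2\}$ and $\bar a=a^2$. Up to scalars, $\{f_5,f_6\}=\{t_5,t_6\}=\{(1,\omega,\omega^2),(1,\omega^2,\omega)\}$.

Assume that $f_5=t_5$. For $\phi\in\cS$, the form $t^\top\phi t$ vanishes on a hyperoval, so it is zero. Then all members lie on the hyperbolic quadric $t^\top u=0$ of $\pi\oplus T_0$. They pairwise meet in points, so they belong to one system of planes. By the Klein correspondence, $\F$ is of cap type.

Assume that $f_5=\bar t_5$. Write a matrix $\psi$ with zero diagonal as a pair $(u,v)$, where $u=(\psi_{12},\psi_{23},\psi_{31})$ and $v=(\psi_{21},\psi_{32},\psi_{13})$. Condition (i) says that $u$ and $v$ have coordinate sum zero. Let $D_0$ be the $\mathbb F_2$-space of the $16$ such pairs with $v=\bar u$.

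Let $\psi$ be a nonzero difference of elements of $\cS$. By (iii), $u$ and $v$ have their zeros in the same positions. If there is a zero, then $v$ is proportional to $\bar u$. Otherwise we may scale $\psi$ so that $u=(1,\epsilon,\epsilon^2)$ with $\epsilon\in\{\omega,\omega^2\}$, and $v$ is proportional to $u$ or to $\bar u$. If $v=cu$, then $\psi$ annihilates $(1,\epsilon c^2,\epsilon^2c)^\top$. This is one of $t_4,t_5,t_6$, contrary to (ii). So $v=c\bar u$ for some $c\neq0$, and $c\psi\in D_0$.

Let $\mu a$ and $\nu b$ be distinct nonzero elements of $\cS$, with $a,b\in D_0$. By (ii), $a$ and $b$ are independent over $\mathbb F_4$. Since $\mu a+\nu b$ is a multiple of an element of $D_0$, we get $\mu=\nu$. After scaling $\pi$, we thus have $\cS\subset D_0$. So $\F$ is equivalent to a subset of one fixed set of $22$ planes.

Now apply all that we have proved to the Mathieu dual hyperoval itself. It is not of cap type, by \eqref{eq:cap}. It is not Veronesean, since its group is transitive, whereas the nucleus is the only member of the Veronesean dual hyperoval that lies in no block with three members. So it is equivalent to the fixed set of $22$ planes.
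\end{Proof}

\noindent{\bf Concluding arguments.}
By Lemma~\ref{l:dich}, either Lemma~\ref{l:ver} applies, or one of Lemmas~\ref{l:cap} and~\ref{l:mat} does. If some $2n$-space contains three members, we are in the first case. This proves Theorem~\ref{T:main}.

In all cases of Corollaries~\ref{c:ext} and~\ref{c:dho} we have $N>N_0$. Part (c) of Corollary~\ref{c:ext} is then the last statement of the theorem. In the remaining cases $N\ge q^n+2$, so \eqref{eq:cap} excludes the dual arcs of cap type. This proves both corollaries. \hfill$\Box$

\end{document}
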